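# A Darboux theorem for Hamiltonian difference operators of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every local Hamiltonian difference operator, of any order and in any number of components, comes from canonical variables. Near a generic periodic background, the fields are holomorphic functions of finitely many neighbouring canonical pairs. If the operator is nondegenerate, a condition which allows a singular leading coefficient, the number of canonical variables equals the number of fields. The substitution commutes with a power of the shift, and a two-component example shows that in the second statement this power cannot always be one. We also prove that a nondegenerate rational Hamiltonian operator is the Miura image of the inverse of a local symplectic operator.

## 1. Introduction

A differential-difference system for fields $u_n=(u^1_n,\dots,u^\ell_n)$, $n\in\mathbb Z$, is Hamiltonian if it has the form $\partial_tu=K\,\delta H$, where the matrix $K$, a Laurent polynomial in the shift $\mathcal S$, defines a Poisson bracket. In finite dimension the Darboux theorem reduces a Poisson bracket of constant rank to canonical form. On the lattice one asks for more: each field should depend on finitely many canonical variables, by a formula that repeats along the lattice.

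The model is the Toda lattice. Its first bracket, $\{u_n,v_{n+1}\}=-\{u_n,v_n\}=u_n$, comes from $\{q_m,p_n\}=\delta_{mn}$ by Flaschka's substitution
$$u_n=e^{q_{n+1}-q_n},\qquad v_n=p_n .$$
For the scalar operator $K_0=\mathcal S-\mathcal S^{-1}$ one can take
$$u_{2n}=p_n,\qquad u_{2n+1}=q_{n+1}-q_n . \tag{1.1}$$
Neither substitution is invertible, and the second commutes only with $\mathcal S^2$.

Normal forms are known for several classes of operators. Dubrovin [8] related the operators of order $(-1,1)$ with invertible leading coefficient to Poisson–Lie groups; a full proof is given in [4]. Parodi [13] reduced a family of scalar brackets of arbitrary order to the cubic Volterra bracket, using Miura maps and a splitting of the lattice. De Sole, Kac, Valeri and Wakimoto [5] classified the scalar operators up to order $(-5,5)$, and Casati and Valeri [2] treated two components in order $(-1,1)$.

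Casati and Wang [3] proved a difference analogue of Getzler's theorem [9]: the Poisson cohomology of $K_0$ vanishes above degree one. This trivialises the deformations of $K_0$, by changes of variables that may be only formal. They proposed rational operators as the next case to study.

We give a Darboux theorem with no restriction on the order or the number of components, and with convergent substitutions of finite range.

A *Miura map of period $T$* expresses each $u^i_n$ as a holomorphic function of finitely many new variables $v^j_m$, so that the shift $m\mapsto m+1$ corresponds to $n\mapsto n+T$. It is defined near a constant sequence $\bar v$, which it sends to a $T$-periodic *background* $\bar u$. We call it a *canonical representation of $K$ with $k$ pairs* if:

- the new variables are $q^j_m,p^j_m$, $1\le j\le k$, with the canonical bracket $\{q^i_m,p^j_n\}=\delta^{ij}\delta_{mn}$;
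- the map carries this bracket to the bracket of $K$;
- the differentials of the $u^i_n$ are linearly independent at $\bar v$.

The last condition forces $2k\ge\ell T$.

We call $K$ *nondegenerate* if it is invertible as a matrix of rational difference operators. This is weaker than invertibility of the leading coefficient. It holds for every nonzero scalar operator and for both Toda operators. *Regular* backgrounds are those at which the expansions of $K^{-1}$ are holomorphic (Definition 4). *Generic* means outside a proper analytic subset.

**Theorem 1.** *Let $K$ be a Hamiltonian difference operator in $\ell$ components, of any order, with meromorphic coefficients.*

*(a) For every sufficiently large $T$, near a generic $T$-periodic background, $K$ has a canonical representation of period $T$ with $\ell T$ pairs.*

*(b) Let $K$ be nondegenerate. Then generic backgrounds of any sufficiently large period are regular. Near every regular background, $K$ has a canonical representation of some period $T$ with exactly $\ell T/2$ pairs.*

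Thus every local Hamiltonian lattice equation is, near such backgrounds, the Miura image of Hamilton's canonical equations with a local Hamiltonian. In case (b) no field is added.

The next theorem concerns the period. Call $K$ *triangular* if $\{u_m,u_n\}$ depends only on $u_m,\dots,u_n$ for $m\le n$. This class contains all scalar operators and all operators with invertible leading coefficient.

**Theorem 2.** *(a) A triangular Hamiltonian operator has a canonical representation of period one with $\ell$ pairs near every constant background at which it is holomorphic.*

*(b) There is a nondegenerate two-component Hamiltonian operator, regular at every constant background, which is nowhere the image of a two-component constant coefficient operator under a Miura map of period one.*

So the larger period in Theorem 1(b) is necessary, even if arbitrary constant operators are accepted as normal forms. For rational operators we prove the following; the definitions are in Section 7.

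**Theorem 3.** *Let $H=AB^{-1}$ be a nondegenerate rational Hamiltonian operator. Near a generic background of sufficiently large period there is a Miura map, which preserves the number of fields and has Fréchet derivative $\Phi$, such that $\Phi^\dagger H^{-1}\Phi$ is a local symplectic difference operator.*

The proofs adapt several known ideas. Section 3 is a lattice version of the local symplectic realisations of Weinstein [14] and Karasev [12]. Sections 4 and 5 attach to $K$ a Lie group with an invariant metric, in the spirit of [8], and use Lagrangian subalgebras as in Drinfeld's theory [7]. The last step of Section 5 cuts the chain into independent cells, as is done for one-dimensional quantum cellular automata [10, 11].

The paper is organised as follows. Section 2 fixes the formalism. Section 3 proves Theorems 1(a) and 2(a). Section 4 constructs the monodromy group, and Section 5 uses it to prove Theorem 1(b). Sections 6 and 7 prove Theorems 2(b) and 3.

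## 2. Difference operators and Miura maps

### 2.1. Operators as infinite matrices

Let $U\subset\mathbb C^\ell$ be a domain and $\mathcal F$ the field of meromorphic functions of finitely many $u_n\in U$. We identify a difference operator $M=\sum_sM_s\mathcal S^s$ with the infinite block matrix $M_{mn}=\mathcal S^m(M_{n-m})$. Composition becomes the matrix product, and the adjoint $M^\dagger$ becomes the transpose.

For $r\ge1$ large enough, $M_{mn}$ vanishes when $|m-n|>r$ and depends only on sites within distance $r$ of both $m$ and $n$. We then say that $M$ has *range* $r$.

An operator $K$ is Hamiltonian exactly when $\{u^i_m,u^j_n\}=K^{ij}_{mn}$ defines a Poisson bracket on $\mathcal F$; see [5]. We write $X_f=\{\,\cdot\,,f\}$. The vector field $X_{u^i_n}$ involves only the sites within distance $r$ of $n$, so its flow is an ordinary finite-dimensional flow.

Given a $T$-periodic background, we may subtract it and regard $T$ consecutive sites as one site with $\ell T$ components. We call this *blocking*. After blocking, the background is the zero sequence, and we work in the ring $\mathcal A$ of germs at zero of holomorphic functions of finitely many variables.

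Let $V$ be the space of finitely supported sequences, and $V_I$ the subspace supported in a finite interval $I$. An identity in $\mathcal A$ holds if it holds near zero on every $V_I$.

After blocking, the Jacobian matrix $\Phi$ of a Miura map $u=\phi(v)$ is a difference operator. The map carries an operator $P$ to $K$ if $K=\Phi P\Phi^\dagger$. We omit composition with $\phi$ from the notation.

### 2.2. Regular operators

**Definition 4.** A square operator $A$ with coefficients in $\mathcal A$ is *regular* if it has an inverse $A_+^{-1}$ among the Laurent series in $\mathcal S^{-1}$, and an inverse $A_-^{-1}$ among the Laurent series in $\mathcal S$, both with coefficients in $\mathcal A$. Its *degree* is $\deg A=\dim V/A(0)V$. A periodic background is regular for an operator over $\mathcal F$ if the blocked operator is regular.

Regularity is preserved by products, adjoints and blocking. The degree is the difference between the highest and lowest exponents of the Laurent polynomial $\det A(0)(z)$. Hence it is additive, unchanged by taking adjoints, and even for skew-adjoint operators. By its definition it is also unchanged by blocking.

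**Lemma 5.** *(i) If $A$ is nondegenerate over $\mathcal F$, then generic backgrounds of any sufficiently large period are regular.*

*(ii) If $A$ is regular, all entries of $A_\pm^{-1}$ are holomorphic on one polydisc $\sup_n|u_n|<\varepsilon$. For $r$ large enough, $(A^{-1}_\pm)_{mn}$ vanishes when $\pm(n-m)>r$, and depends only on sites within distance $r$ of the interval between $m$ and $n$.*

*Proof.* In both cases $A$ has an inverse $A_+^{-1}$ among the Laurent series in $\mathcal S^{-1}$. Truncating it gives a difference operator $E$ with $EA=1-R$, where the difference operator $R$ contains only negative powers of $\mathcal S$. Hence
$$A^{-1}_+=\sum_{k\ge0}R^kE .$$
Every entry is a polynomial in shifts of the finitely many coefficients of $E$ and $R$, and the stated support and dependence follow from this formula. The same argument applies to $A_-^{-1}$. For (i), it suffices that the translates of the background avoid the poles of finitely many functions. This is a generic condition once the period exceeds the number of consecutive sites on which they depend. ∎

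Let $A$ be regular, and fix $r$ as in Lemma 5 which is also a range for $A$. Let $\chi_a$ be the projection on the sites $n>a$. Put
$$\Delta=A_+^{-1}-A_-^{-1},\qquad \Pi_a=A\chi_a\Delta,\qquad D_x=A(x)V .$$

**Lemma 6.** *For $x$ in the polydisc the following hold.*

*(i) $\Pi_a(x)$ is a projection of $V$, with image in $V_{(a-r,a+r]}$ and kernel $D_x=\ker\Delta(x)$.*

*(ii) Every $w\in D_x\cap V_I$ equals $A(x)\xi$ with $\xi$ supported within distance $r$ of $I$.*

*(iii) $\dim V/D_x=\deg A$. If $\deg A=0$, then $A^{-1}$ is a difference operator.*

*Proof.* We have $A\Delta=\Delta A=0$. The first identity gives the support of $\Pi_aw$. If $\Delta w=0$, then $\xi=A_+^{-1}w=A_-^{-1}w$ is supported within distance $r$ of any interval containing the support of $w$. This gives $\ker\Delta=D_x$ and (ii). Next,
$$w-\Pi_aw=A\big((1-\chi_a)A_+^{-1}w+\chi_aA_-^{-1}w\big), \tag{2.1}$$
and the sequence in parentheses is finitely supported. Thus $w-\Pi_aw\in D_x$, and (i) follows. The rank of a holomorphic family of projections of $V_{(a-r,a+r]}$ is constant, which gives the dimension in (iii). If it is zero, then $\Delta=0$, so the two expansions coincide and are finite. ∎

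## 3. Canonical variables for an arbitrary Hamiltonian operator

### 3.1. Ordered flows

Let $(h_k)$ be a system of coordinates near the background, related to the $u^i_n$ by a finite-range change with finite-range inverse. Fix a total order on the indices. For a small finitely supported family of times $p=(p_k)$, let $F_k$ be the composition of the flows $\exp(p_jX_{h_j})$, $j<k$, applied in increasing order. Put
$$q_k(u,p)=h_k(F_k(u)). \tag{3.1}$$

**Lemma 7.** *Suppose that (3.1) can be solved as $u=\phi(q,p)$, where each $u^i_n$ is a holomorphic function of finitely many $q_k,p_k$, independent of the support of $p$. Then $\phi$ carries the canonical bracket to the bracket of $K$. The differentials of the $u^i_n$ are independent at $p=0$.*

*Proof.* It is enough to check the brackets at finitely supported $p$. Let $\pi_{kj}=\{q_k,q_j\}_K$, computed in the variables $u$ at fixed $p$. The flows preserve the bracket, and $h_j$ is constant along its own flow. Therefore $\partial q_k/\partial p_j=\pi_{kj}$ for $j<k$, while this derivative vanishes for $j\ge k$. It follows that
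$$d_uq_k=dq_k-\sum_{j<k}\pi_{kj}\,dp_j ,$$
and the sum is finite.

For $j<k$, the canonical bracket of the right-hand sides with indices $k$ and $j$ is $\pi_{kj}$. This is also the $K$-bracket of the left-hand sides. Differentiating $u=\phi(q(u,p),p)$ at fixed $p$ expresses each $du^i_n$ as a finite combination of the $d_uq_k$. So the two brackets agree on the $u^i_n$. Finally, $q=h(u)$ at $p=0$. ∎

The remaining task is to choose the order so that (3.1) can be solved in finite range.

### 3.2. Triangular operators

We first recall why an invertible leading coefficient $K_N$ makes $K$ triangular (compare [5, 2]). Suppose that $\{u^i_m,u^j_n\}$, with $m\le n$, depends on $u_k$ for some maximal $k>n$. Its bracket with $u_{k+N}$ is then nonzero. But $u_{k+N}$ commutes with $u_m$ and $u_n$, which contradicts the Jacobi identity. The argument on the left is the same.

*Proof of Theorem 2(a).* Take the coordinates $u^i_n$, ordered first by site and then by component. Let $u^{(m)}$ be the point reached just before the flows of site $m$ are applied. By triangularity, these flows induce flows on the variables of every interval containing $m$.

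We claim that the values of $u^{(m)}$ on $[m,n]$ are holomorphic functions of the $q_k,p_k$ with $k\in[m,n]$. First, $q_m$ is a function of $u^{(m)}_m$ and $p_m$, equal to $u_m^{(m)}$ at $p_m=0$. So $(q_m,p_m)$ determines both $u^{(m)}_m$ and $u^{(m+1)}_m$. By descending induction on $m$, we also know $u^{(m+1)}$ on $[m+1,n]$. Running the flows of site $m$ backwards on $[m,n]$ proves the claim.

The flows of the sites $m<n-r$ fix $u_n$. Hence $u_n=u_n^{(n-r)}$ is a function of the $q_k,p_k$ with $n-r\le k\le n$. The construction commutes with $\mathcal S$, and Lemma 7 applies. ∎

For example, the Volterra bracket $\{u_n,u_{n+1}\}=u_nu_{n+1}$ gives $u_n=q_ne^{p_{n-1}q_{n-1}}$.

### 3.3. The general case

*Proof of Theorem 1(a).* Let $\mathfrak a_-$ be the Lie algebra generated under the Poisson bracket by the $u^i_n$ with $n\le0$. It is spanned by the functions obtained from these generators by applying their own Hamiltonian vector fields repeatedly. Hence all its elements depend only on sites $n\le r$, however many brackets are taken.

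Choose a finite list $f^-$ in $\mathfrak a_-$ whose differentials form a basis of the $\mathcal F$-span of $d\mathfrak a_-$ modulo the $du_n$, $n\le0$. Choose equally many coordinates at the sites $(0,r]$ with respect to which $f^-$ has nonzero Jacobian $J_-$. Near a point where the entries of $K$ are holomorphic and $J_-\ne0$, we may replace these coordinates by $f^-$. Every element of $\mathfrak a_-$ is then a function of $f^-$ and the $u_n$, $n\le0$. So the functions of these variables form a Poisson subalgebra $\mathcal B_-$.

Starting instead from the $u^i_n$ with $n>2r$, we obtain functions $f^+$ of the sites $n>r$, a Jacobian $J_+$ with respect to coordinates at the sites $(r,2r]$, and a Poisson subalgebra $\mathcal B_+$. The generators on the two sides commute, so $\{\mathcal B_-,\mathcal B_+\}=0$.

Let $f^\pm$ involve only sites in $[-M,M]$, with $M\ge3r$, and take $T>4M$. At a generic $T$-periodic background, the entries of $K$ are holomorphic and $J_\pm\ne0$. Make both replacements in every gap $(jT,jT+2r]$. The new coordinates fall into two families:

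- $g_j$ consists of the coordinates of the $j$-th gap that were not replaced;
- $y_j$ consists of $\mathcal S^{jT}f^+$, the $u_n$ with $jT+2r<n\le(j+1)T$, and $\mathcal S^{(j+1)T}f^-$.

The functions of $y_j$ form the algebra $\mathcal S^{jT}\mathcal B_+\cap\mathcal S^{(j+1)T}\mathcal B_-$. Therefore $\{y_j,y_j\}$ depends only on $y_j$, and $\{y_i,y_j\}=0$ for $i\ne j$.

Order the coordinates so that all the $y$'s precede all the $g$'s. Within each family, order them by $j$ and then in a fixed way. Let $u'=(y',g')$ be the point reached after the flows of all the $y$'s. We solve (3.1) in three steps.

1. The equations for the components of $y_j$ involve only $y_j$ and its own times. By the implicit function theorem they determine $y_j$, and hence $y_j'$.
2. The flows of $g_j$ involve only the sites in $(jT-r,jT+3r]$, and these windows are disjoint. The values of $u'$ there are functions of $g'_j,y'_{j-1},y'_j$. So the equations for the components of $g_j$ determine $g_j'$.
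3. We recover $u$ from $u'$ by reversing the flows of the $y$'s. The flows belonging to different $j$ commute, and those of $y_j$ and $y_i$ involve disjoint sets of sites when $|i-j|\ge2$. Reversing first the even and then the odd ones gives a map of finite range.

All three steps commute with $\mathcal S^T$. Lemma 7 gives a canonical representation with $\ell T$ pairs. ∎

## 4. The monodromy of a preHamiltonian operator

An operator $A$ is *preHamiltonian* (see [1]) if its columns, regarded as vector fields, span an $\mathcal F$-space closed under the Lie bracket. A Hamiltonian operator is preHamiltonian, because its columns are the fields $X_{u^i_n}$.

In this section $A$ is preHamiltonian and regular, of degree $d$. We write $\tau$ for the translation of sequences one step to the right, and $x_{\le a}$ for the sequence $x$ with its entries at sites $n>a$ set to zero.

### 4.1. The group

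**Proposition 8.** *There are a germ $G$ of complex Lie group of dimension $d$, an automorphism $\sigma$ of $G$, and compatible germs of maps $\mu\colon(V_I,0)\to(G,e)$. They are submersions for $|I|\ge2r$, satisfy $\ker d\mu_x=D_x$ and $\mu\circ\tau=\sigma\circ\mu$, and have the following properties.*

*(i) $\mu(x+x')=\mu(x)\mu(x')$ for $x\in V_I$, $x'\in V_J$, if $J$ lies more than $2r$ to the right of $I$.*

*(ii) For $a<b$, the element $\Lambda_{a,b}(x)=\mu(x_{\le a})^{-1}\mu(x_{\le b})$ depends only on the sites in $(a-r,b]$.*

*(iii) If $A$ is Hamiltonian, the form $\beta_x(w,w')=w\cdot\Delta(x)w'$ is the pull-back by $\mu$ of a nondegenerate symmetric form on $G$, invariant under left translations, right translations and $\sigma$.*

*Proof.* Let $I\supset(a-r,a+r]$. By Lemma 6, the spaces $D_x\cap V_I$ form a distribution of codimension $d$ on $V_I$. It is spanned by the fields $(1-\Pi_a)w$ with constant $w\in V_I$. These take values in $V_I$, and by (2.1) they are combinations of columns of $A$. Their brackets therefore take values in $V_I$ and are killed by $\Delta$. So the distribution is integrable.

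For $I\subset I'$, the induced map between the germs of leaf spaces is an isomorphism, since both tangent spaces equal $V/D_0$. We call the common germ $G$ and the projection $\mu$. The translation $\tau$ induces $\sigma$.

Let $I,J$ be as in (i), of length at least $2r$. By Lemma 6(ii), a vector in $D_x\cap V_I$ is $A(x)\xi$ with $\xi$ supported within distance $r$ of $I$. This expression involves only sites within distance $2r$ of $I$, so the vector also lies in $D_{x+x'}$. The same holds for $D_{x'}\cap V_J$. Hence $\mu(x+x')$ is a holomorphic function of $\mu(x)$ and $\mu(x')$, which we take as their product.

The product does not change when $I$ is extended to the left or $J$ to the right. Comparing any two pairs $(I,J)$ with a common very distant pair shows that it is independent of the choice. Three distant intervals give associativity, and $e=\mu(0)$ is a unit. Inverses exist by the implicit function theorem. Thus $G$ is a germ of Lie group and $\sigma$ is an automorphism. This proves (i).

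Let $x\in V_I$ and $w\in V$. Since $w-\Pi_c(x)w\in D_x$, property (i) gives
$$
\begin{aligned}
d\mu_x(w)\,\mu(x)^{-1}&=d\mu_0(\Pi_c(x)w)&&\text{for } c \text{ far to the left of } I,\\
\mu(x)^{-1}\,d\mu_x(w)&=d\mu_0(\Pi_c(x)w)&&\text{for } c \text{ far to the right of } I .
\end{aligned}\tag{4.1}
$$
Suppose that $w$ is supported at the site $k$. By Lemma 5, the first expression depends only on $x_{\le k+r}$. If $k\le a-r$, it takes the same value at $x_{\le a}$ and at $x_{\le b}$. The derivative of $\Lambda_{a,b}$ along $w$ therefore vanishes, which proves (ii).

If $A$ is skew-adjoint, then $(A_+^{-1})^\dagger=-A_-^{-1}$. So $\beta_x$ is symmetric, with radical $D_x$. For $c$ far from $I$ on either side, Lemma 5 gives
$$\beta_x(w,w')=\beta_x(\Pi_c(x)w,\Pi_c(x)w')=\beta_0(\Pi_c(x)w,\Pi_c(x)w').$$
By (4.1), $\beta_x$ is the pull-back of both the right and the left translate to $\mu(x)$ of the form induced by $\beta_0$. Since $\mu$ is a submersion, these translates agree. Finally, $\beta_0$ is invariant under $\tau$. ∎

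### 4.2. Miura maps attached to subgroups

**Proposition 9.** *Let $L\subset G$ be a germ of subgroup, stable under $\sigma^T$ for some $T\ge3r$. There is a Miura map $u=\phi(v)$ of period $T$, with $\ell T$ new fields and $\phi(0)=0$, such that:*

*(i) $\mu(\phi(v))\in L$ for finitely supported $v$;*

*(ii) its Jacobian $\Phi$ is regular, and $\deg\Phi=\operatorname{codim}L$.*

*Proof.* Let $Q=L\backslash G$, with base point $o$, and put $\Lambda=\Lambda_{0,T}$. Consider the recursion
$$\sigma^T(y_{n+1})=y_n\cdot(\mathcal S^{nT}\Lambda)(u),\qquad y_n\in Q . \tag{4.2}$$
The map $x\mapsto o\cdot\mu(x)$ is a submersion from $V_{(0,T-r]}$ to $Q$. Choose $\dim Q$ coordinates $\eta$ at these sites on which it is locally invertible. Let $\zeta$ be the other coordinates of the cell $(0,T]$, and let $\eta_n,\zeta_n$ be their translates by $nT$.

By Proposition 8(ii), the $n$-th equation (4.2) involves only $y_n,y_{n+1},\zeta_{n-1},\zeta_n$ and $\eta_n$. It can be solved for $\eta_n$. Thus $v_n=(y_n,\zeta_n)$ are free coordinates on the solutions of (4.2). There are $\ell T$ of them per cell, and forgetting $y$ defines $\phi$.

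If $v$ is finitely supported, so is $x=\phi(v)$, and (4.2) gives
$$\sigma^{nT}(y_n)=o\cdot\mu(x_{\le nT}). \tag{4.3}$$
Since $y_n=o$ for large $n$, we obtain (i).

Given a finitely supported variation $\delta u$, the linearisation of (4.2) has a unique solution $\delta y$ vanishing for $n\ll0$, and a unique one vanishing for $n\gg0$. These solutions define $\Phi_+^{-1}$ and $\Phi_-^{-1}$, with entries in $\mathcal A$. So $\Phi$ is regular. At $v=0$, the linearisation of (4.3) shows that the first solution is finitely supported exactly when $d\mu_0(\delta u)\in T_eL$. Hence $\Phi(0)V=d\mu_0^{-1}(T_eL)$, which gives the degree. ∎

## 5. The Darboux theorem for nondegenerate operators

We first use a Miura map to reduce the degree of $K$ to zero. We then bring an operator of degree zero to canonical form.

### 5.1. Reduction to degree zero

**Lemma 10.** *Let $\mathfrak g$ be an even-dimensional complex Lie algebra with a nondegenerate invariant symmetric form, and let $\sigma$ be an orthogonal automorphism. Some positive power of $\sigma$ preserves a Lagrangian subalgebra, that is, an isotropic subalgebra of half the dimension.*

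*Proof.* Lagrangian subalgebras exist, by induction on the dimension. If $\mathfrak i\neq0$ is an isotropic ideal, take the preimage of a Lagrangian subalgebra of $\mathfrak i^\perp/\mathfrak i$. If there is no such ideal, every ideal $\mathfrak a$ satisfies $\mathfrak a\cap\mathfrak a^\perp=0$, so $\mathfrak g$ is reductive. In that case add the positive root spaces to a maximal isotropic subspace of a Cartan subalgebra, which is nondegenerate and even-dimensional.

The Lagrangian subalgebras therefore form a nonempty projective variety. The Zariski closure of the group generated by $\sigma$ is commutative and acts on it. Its identity component contains a power of $\sigma$, and has a fixed point by Borel's theorem. ∎

**Proposition 11.** *A regular Hamiltonian operator $K$ is the image, under a Miura map with regular Jacobian, of a Hamiltonian operator $P$ whose inverse is a difference operator.*

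*Proof.* The degree $d$ of $K$ is even. By Proposition 8(iii) and Lemma 10, there is a subgroup $L\subset G$ of dimension $d/2$, with isotropic tangent spaces, which is stable under some $\sigma^T$ with $T\ge3r$. Take the map $\phi$ of Proposition 9 and block by $T$.

The entries of $\Phi^\dagger\Delta\Phi$ are the values of $\beta$ on pairs of columns of $\Phi$. At finitely supported $v$, the map $d\mu$ sends these columns to vectors tangent to $L$. So the entries vanish there, and hence identically. Consequently
$$\omega:=\Phi^\dagger K_+^{-1}\Phi=\Phi^\dagger K_-^{-1}\Phi$$
is a Laurent series both in $\mathcal S$ and in $\mathcal S^{-1}$, that is, a difference operator. It is skew-adjoint and regular. Taking determinants at zero gives
$$\deg\omega=2\deg\Phi-\deg K=0 .$$
By Lemma 6, $P=\omega^{-1}$ is a difference operator, and $\Phi P\Phi^\dagger=K$.

It remains to prove the Jacobi identity for $P$. Its Jacobiator $\mathcal J(f,g,h)$ vanishes when $f,g,h\in\phi^*\mathcal A$. With two arguments fixed, $\mathcal J$ is a finitely supported vector field. If such a field $w$ kills $\phi^*\mathcal A$, then $\Phi w=0$, so $w=0$. Applying this to the three arguments in turn gives $\mathcal J=0$. ∎

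### 5.2. Operators with a local inverse

**Proposition 12.** *Let $P$ be a Hamiltonian operator over $\mathcal A$ whose inverse $\omega$ is a difference operator over $\mathcal A$. After blocking, $P$ is brought to canonical form by a Miura map whose inverse is also a Miura map.*

*Proof.* Let $r$ be a range for $P$ and $\omega$. We regard $\omega$ as a 2-form, which is closed by the Jacobi identity. Write $\omega=\sum_n\mathcal S^n\omega_0$, where $\omega_0$ involves at most $R+1$ consecutive sites, with $R\ge2r$. The idea is to split off a stretch of $R$ sites, so that its two sides no longer interact.

*Step 1: a nondegenerate set of linear functions.* Let $W_0$ be the space of linear functions of the sites $[1,R]$, and let $N$ be the radical of $P(0)$ on $W_0$. For $\xi\in N$ we have $P(0)\xi=w_-+w_+$, with $w_-$ supported in $n\le0$ and $w_+$ in $n>R$. Then $\xi=\omega(0)w_-+\omega(0)w_+$. The two terms have disjoint supports, so both lie in $N$. Thus $N=N_-\oplus N_+$, where $P(0)N_-$ is supported in $n\le0$ and $P(0)N_+$ in $n>R$.

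Choose a space $W_-$ of linear functions of the sites $n\le0$ which is dual to $P(0)N_-$. Choose $W_+$ similarly on the sites $n>R$. Then $W_-\oplus W_+$ is perfectly paired with $N$, and so $P(0)$ is nondegenerate on $W=W_-\oplus W_0\oplus W_+$.

Let $f_1,\dots,f_{2k}$ be a basis of $W$. Complete it to linear coordinates $(f,z)$ by choosing a subset $z$ of the original coordinates. Let $\vartheta$ be the projection $(f,z)\mapsto(0,z)$. It kills the sites $[1,R]$ and acts separately on the sites to their left and to their right.

*Step 2: splitting off $W$.* We run the classical proof of the Darboux theorem. Renumber so that $\{f_2,f_1\}(0)\neq0$. Put $p=f_1$, and let $q$ solve $\{q,p\}=1$ with $q=0$ on $f_2=0$. The fields $X_p,X_q$ commute and are transverse to
$$\{p=q=0\}=\{f_1=f_2=0\}.$$
Replace each other coordinate by the common first integral of $X_p,X_q$ that has the same restriction to this submanifold. The bracket splits into a canonical pair and a bracket in the remaining coordinates alone.

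Since $X_p$ and $X_q$ involve finitely many sites, this change of coordinates alters and involves only finitely many coordinates. The bracket matrix of the new $f_3,\dots,f_{2k}$ at zero is a Schur complement, hence invertible, and we can repeat the step. After $k$ steps we have a germ of biholomorphism $\psi$, involving finitely many sites, such that
$$\psi^*\omega=\omega_{\rm can}(f)+\vartheta^*\omega . \tag{5.1}$$

*Step 3: periodic repetition.* Let $I\supset[1,R]$ be an interval containing all sites involved in $\psi$ and $\vartheta$, and take $T>|I|+R$. Let $\Psi$ and $\Theta$ be the products of the translates of $\psi$ and of $\vartheta$ by multiples of $T$. Each term $\mathcal S^n\omega_0$ meets at most one translate of $I$. Hence
$$\Psi^*\omega-\omega=\sum_j\mathcal S^{jT}(\psi^*\omega-\omega),$$
and the same formula holds for $\Theta$ and $\vartheta$. By (5.1),
$$\Psi^*\omega=\sum_j\mathcal S^{jT}\omega_{\rm can}(f)+\Theta^*\omega .$$

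No term $\mathcal S^n\omega_0$ involves sites on both sides of a stretch $[1,R]+jT$. Therefore $\Theta^*\omega=\sum_j\mathcal S^{jT}\omega'$, where $\omega'$ involves only the finitely many $z$-coordinates between two consecutive stretches. The form $\omega'$ is closed and nondegenerate at zero, because $\Psi^*\omega$ is. The finite-dimensional Darboux theorem, applied to each translate of $\omega'$, completes the proof. ∎

*Proof of Theorem 1(b).* Regularity of generic backgrounds is Lemma 5(i). At a regular background, block and compose the maps of Propositions 11 and 12. Both preserve the number of fields. The Jacobian of the composition has nonzero determinant at zero, so the differentials of the $u^i_n$ are independent. ∎

## 6. An operator with no Darboux form of period one

We now prove Theorem 2(b). The fields are $u$ and $\rho$. Put
$$a_n=u_{n-1}(1+u_{n+1}),\qquad \kappa_n=1+u_{n+2}-u_{n-2},\qquad \alpha_n=\frac{1+u_{n+2}}{\kappa_n},$$
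$$E_n=\frac1{\kappa_{n-1}}\frac{\partial}{\partial u_{n-1}}+\frac1{\kappa_{n+1}}\frac{\partial}{\partial u_{n+1}} .$$

### 6.1. The operator

For $\lambda=\pm\mathrm i$, the formal sum $C_\lambda=\sum_n\lambda^na_n$ satisfies $\partial C_\lambda/\partial u_n=\lambda^{n+1}\kappa_n$. So a finite sum $\sum b_n\kappa_n^{-1}\partial/\partial u_n$ kills both $C_{\pm\mathrm i}$ exactly when $z+z^{-1}$ divides $\sum b_nz^n$. Thus the $E_n$ form a basis of the finitely supported vector fields in $u$ that kill $C_{\pm \mathrm i}$. In particular,
$$[E_m,E_n]=\sum_kc^k_{mn}E_k ,$$
with coefficients that are rational in $u$ and holomorphic where the $\kappa_n$ do not vanish.

The 1-forms $\gamma_m=\sum_{j\ge0}(-1)^j\,da_{m-1-2j}$ are closed. A direct computation gives
$$\gamma_{n-1}(E_n)=\alpha_{n-1}-1,\qquad\gamma_{n+1}(E_n)=\alpha_{n+1},\qquad\gamma_m(E_n)=0\ \text{ otherwise}.$$
Hence $\Omega=\sum_m\gamma_m\wedge\gamma_{m+1}$ is a well-defined closed 2-form on the span of the $E_n$. Define $K$ by
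$$\{u_m,u_n\}=0,\qquad\{\rho_m,u_n\}=E_m(u_n),\qquad\{\rho_m,\rho_n\}=\sum_kc_{mn}^k\rho_k+\Omega(E_m,E_n).$$
This bracket is local and translation invariant. The Jacobi identity for $(\rho,\rho,u)$ is the definition of $c^k_{mn}$. For $(\rho,\rho,\rho)$ it follows from the Jacobi identity for vector fields and $d\Omega=0$. The other cases are trivial.

The $uu$ block of $K$ is zero and the $u\rho$ block is $-\kappa_0^{-1}(\mathcal S+\mathcal S^{-1})$. So $K$ is nondegenerate and regular at every constant background. Both $C_{\pm\mathrm i}$ are Casimirs.

At a constant background the symbol of $K$ is
$$K(z)=\begin{pmatrix}0&-(z+z^{-1})\\ z+z^{-1}&c(z)\end{pmatrix},\qquad c(z)=\sum_n\{\rho_0,\rho_n\}z^n .$$
Let $\lambda=\pm\mathrm i$. We have $\sum_n\lambda^nE_n=0$, and therefore $\sum_n\lambda^nc^k_{0n}=0$. At the background all $\alpha_n$ have the same value $\alpha$, and $\sum_n\lambda^n\gamma_m(E_n)=-\lambda^{m+1}$. It follows that
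$$c(\lambda)=\sum_m\gamma_m(E_0)(\lambda^m-\lambda^{m+2})=2\big(\lambda^{-1}(\alpha-1)+\lambda\alpha\big)=2\lambda .$$
Thus the kernel of $K(\lambda)$ is spanned by $(1,0)^t$, which is the direction of $dC_\lambda$.

### 6.2. The obstruction

Suppose that $K=\Phi P\Phi^\dagger$, where $P$ is a constant two-component operator and $\phi$ is a Miura map of period one, defined near a constant sequence $\bar v$. At $\bar v$ we have
$$(z+z^{-1})^2=\det\Phi(z)\,\det P(z)\,\det\Phi(z^{-1}).$$
So $P(\lambda)\Phi(\lambda^{-1})^t$ is singular for at least one $\lambda\in\{\mathrm i,-\mathrm i\}$. Its kernel lies in that of $K(\lambda)$, and is therefore spanned by $(1,0)^t$. This says that the derivation $Z=\{\,\cdot\,,C_\lambda\circ\phi\}_P$ vanishes at $\bar v$.

We claim that $Z=0$. It is a derivation of the bracket, and it kills $\phi^*\mathcal A$ because $C_\lambda$ is a Casimir. Hence it commutes with $X_g$ for all $g\in\phi^*\mathcal A$. Since $\det\Phi(z)P(z)\not\equiv0$, no nonzero finitely supported covector at $\bar v$ annihilates all these $X_g$.

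If $Z\neq0$, choose $f$ such that $Zf$ has the least possible order of vanishing $k\geq1$ at $\bar v$. For a suitable $g$, the function $Z(X_gf)=X_g(Zf)$ has order $k-1$. This is a contradiction, so $Z=0$.

Thus $P\,d(C_\lambda\circ\phi)=0$. The derivative of $d(C_\lambda\circ\phi)$ with respect to any one variable is a finitely supported sequence in the kernel of $P$, and so it is zero. All second derivatives of $C_\lambda\circ\phi$ therefore vanish.

Write $u_n=\varphi_n(v)$. The function $\varphi_0$ is not constant, since $\det\Phi\not\equiv0$. Let $s\le t$ be the extreme sites on which it depends, through $v^j_s$ and $v^k_t$. In
$$C_\lambda\circ\phi=\sum_n\lambda^n\varphi_{n-1}(1+\varphi_{n+1}),$$
only the term $n=0$ involves both of the sites $s-1$ and $t+1$. Hence
$$\frac{\partial^2(C_\lambda\circ\phi)}{\partial v^j_{s-1}\,\partial v^k_{t+1}}=\frac{\partial\varphi_{-1}}{\partial v^j_{s-1}}\,\frac{\partial\varphi_1}{\partial v^k_{t+1}}\ne0 .$$
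This contradiction proves Theorem 2(b). ∎

## 7. Rational Hamiltonian operators

Let $H=AB^{-1}$, where $A$ and $B$ are nondegenerate difference operators. We use the definition by Dirac structures [6]; see [1] for the theory in the difference setting. The operator $H$ is *Hamiltonian* if $A$ is preHamiltonian and the form
$$\omega_H(A\xi,A\eta)=A\xi\cdot B\eta$$
on the span of the columns of $A$ is skew-symmetric and closed. For $B=1$ this is the usual notion. A *local symplectic operator* is a nondegenerate skew-adjoint difference operator whose 2-form is closed.

*Proof of Theorem 3.* At a generic background of large period, $A$ is regular and $B$ is holomorphic. Apply Proposition 9 with $L=\{e\}$. The columns of $\Phi$ lie in $\ker d\mu$, so $\Delta\Phi=0$. Hence $C=A_+^{-1}\Phi=A_-^{-1}\Phi$ is a regular difference operator with $\Phi=AC$. Since $\deg\Phi=\dim G=\deg A$, it has degree zero, and $C^{-1}$ is a difference operator by Lemma 6.

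Therefore $\omega=\Phi^\dagger H^{-1}\Phi=\Phi^\dagger BC$ is a nondegenerate skew-adjoint difference operator. The columns of $C^{-1}$ are vector fields in the variables $v$. They form a basis of the finitely supported fields, and they are $\phi$-related to the columns of $A$. Since $\Phi$ is injective on finitely supported fields, the two families obey the same commutation relations. On this basis $\omega$ takes the values of $\omega_H$, composed with $\phi$. Thus $d\omega_H=0$ implies $d\omega=0$. ∎

The radial homotopy formula gives a local, translation invariant primitive of $\omega$. So every equation that is Hamiltonian for $H$ is the Miura image of the Euler–Lagrange equations of a local Lagrangian linear in the velocities.

The first paragraph of the proof uses only that $A$ is regular and preHamiltonian. It shows that, after blocking, every such operator is the Fréchet derivative of a Miura map, up to an invertible right factor.

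## 8. Final remarks

Theorem 1(b) gives one normal form for all nondegenerate local Hamiltonian operators. The degree of $K$ measures how far the substitution is from being invertible: its Jacobian has degree $\frac12\deg K$. For $K_0$, of degree two, (1.1) is such a substitution. For the second Volterra operator, of degree four, one composes (1.1) with the map $u\mapsto-\log(uu_1)$ of [3].

Our results are local near a periodic background, and they leave two questions open. The first is whether an operator that is not nondegenerate can always be represented by canonical pairs and Casimir fields without increasing the number of fields. The second is whether every Hamiltonian operator has a canonical representation of period one when extra fields are allowed. Theorem 2(a) answers the second question for triangular operators, and Theorem 2(b) shows that extra fields cannot be dispensed with.

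## References

1. S. Carpentier, A. V. Mikhailov, J. P. Wang, *PreHamiltonian and Hamiltonian operators for differential-difference equations*, arXiv:1808.02957.
2. M. Casati, D. Valeri, *Multi-component Hamiltonian difference operators*, arXiv:2412.11772.
3. M. Casati, J. P. Wang, *A Darboux–Getzler theorem for scalar difference Hamiltonian operators*, arXiv:1810.08446.
4. M. Dell'Atti, G. Gubbiotti, P. Vergallo, *Discrete differential-geometric Poisson brackets: general theory and explicit constructions*, arXiv:2609.40049.
5. A. De Sole, V. G. Kac, D. Valeri, M. Wakimoto, *Poisson λ-brackets for differential-difference equations*, arXiv:1806.05536.
6. I. Dorfman, *Dirac Structures and Integrability of Nonlinear Evolution Equations*, Wiley, 1993.
7. V. G. Drinfeld, *On Poisson homogeneous spaces of Poisson–Lie groups*, Theoret. Math. Phys. 95 (1993).
8. B. A. Dubrovin, *Differential-geometric Poisson brackets on a lattice*, Funct. Anal. Appl. 23 (1989).
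9. E. Getzler, *A Darboux theorem for Hamiltonian operators in the formal calculus of variations*, Duke Math. J. 111 (2002).
10. D. Gross, V. Nesme, H. Vogts, R. F. Werner, *Index theory of one dimensional quantum walks and cellular automata*, Comm. Math. Phys. 310 (2012).
11. J. Haah, *Invertible subalgebras*, arXiv:2211.02086.
12. M. V. Karasev, *Analogues of the objects of Lie group theory for nonlinear Poisson brackets*, Math. USSR-Izv. 28 (1987).
13. E. Parodi, *On classification of discrete, scalar-valued Poisson brackets*, arXiv:1109.4327.
14. A. Weinstein, *The local structure of Poisson manifolds*, J. Differential Geom. 18 (1983).
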